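\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Chessboard colorings of hyperplane arrangements]{Chessboard colorings, torsion points, and the cells of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regions cut out by $n$ hyperplanes in general position in $\RR^d$ can be colored black and white so that neighbors have different colors. For even $d$, we prove that the largest ratio between the two color classes tends to $1+2/d$, and that the largest difference is $n^d/(d+1)!+O(n^{d-1})$. This completes the answer to a question of Gr\"unbaum, which was known for $d=2$ and for odd $d$.

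The upper bound comes from the generalized lower bound theorem for polytopes, and the extremal examples come from torsion points on a nodal curve. We also determine asymptotically the largest difference for arbitrary planes in $\RR^3$, and the largest number of simplicial cells of a simple arrangement in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this paper is to measure how unbalanced the chessboard coloring of a hyperplane arrangement, i.e.\ of a finite set of real hyperplanes, can be. The extremal arrangements turn out to be dual to cosets of torsion points on a curve of arithmetic genus one.

The coloring is defined as follows. If the hyperplanes are given by affine functions $\ell_1,\dots,\ell_n$ on $\RR^d$, a region of their complement is black or white according to the sign of $\ell_1\cdots\ell_n$ on it. We denote by $b$ and $w$ the numbers of black and white regions. The arrangement is \emph{simple} if any $d$ of its hyperplanes meet in exactly one point and no $d+1$ of them have a common point.

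In the plane, Fejes T\'oth \cite{FT} asked for the largest ratio $b/w$, and Arnold \cite[Problem 1983-4]{Arnold} for the largest difference $b-w$. One has $b\leq 2w-2$, see \cite{SW}, and the line arrangements of F\"uredi and Pal\'asti \cite{FP} show that the factor $2$ cannot be lowered. For recent work on exact values we refer to \cite{PU}.

For simple arrangements in $\RR^d$, the question of the limit of the largest ratio $b/w$ goes back to Gr\"unbaum \cite{Gr}, and the case $d=3$ was studied by Purdy and Wetzel \cite{PW}. Kemper and Lawrence \cite{KL} proved that this limit is $1$ for every odd $d$. They also gave bounds for $|b-w|$, called the odd-even invariant, which is an obstruction to Hamiltonian circuits in the graph of regions. To our knowledge, the limit was not known for any even $d\geq4$.

Let $D_d(n)$ be the maximum of $b-w$ over the simple arrangements of $n$ hyperplanes in $\RR^d$.

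\begin{thm}\label{thm:main}
Suppose that $d\geq2$ and $n\geq d+1$.
\begin{enumerate}[i)]
\item If $d$ is even and $N=2\lceil n/2\rceil$, then
\[
\frac{1}{d+1}\binom{N-1}{d}\leq D_d(n)\leq\frac{1}{d+1}\binom{N}{d}.
\]
In particular, the largest ratio $b/w$ tends to $1+\frac2d$ as $n\to\infty$.
\item If $d$ is odd, then $D_d(n)=0$ for odd $n$, and $D_d(n)=D_{d-1}(n)$ for even $n$. In the latter case $D_d(n)=n^{d-1}/d!+O(n^{d-2})$.
\end{enumerate}
\end{thm}

Here and below, implied constants depend only on $d$.

Let us now pass to the real projective space $\PP^d$, where the coloring exists when $n$ is even. As in matroid theory, we call an arrangement in $\PP^d$ \emph{paving} if any $d$ of its hyperplanes meet in exactly one point and no point lies on all of them. Thus multiple points are allowed. Once they are, the distinction between even and odd dimensions disappears. Theorem \ref{thm:main} is a consequence of the following result.

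\begin{thm}\label{thm:proj}
Let $d\geq2$ and let $n\geq d+2$ be even. Every paving arrangement of $n$ hyperplanes in $\PP^d$ satisfies
\[
|b-w|\leq\frac1{d+1}\binom nd .
\]
There exists one with $|b-w|\geq\frac1{d+1}\binom{n-1}{d}$, and for even $d$ it can be chosen simple.
\end{thm}

The planar upper bound rests on the fact that a polygon has at least three sides. We replace this fact by Stanley's inequality \cite{St} between the two middle $h$-numbers of a simple polytope, which is a consequence of the hard Lefschetz theorem. For the lower bound we use cosets of torsion points on an acnodal curve of degree $d+1$ in $\PP^d$. For $d=2$ this is the construction of F\"uredi and Pal\'asti. In higher dimensions such cosets were used by Lin and Swanepoel \cite{LS} to solve the orchard problem. We determine all the cells of the dual arrangements, together with their colors.

In dimension three, no hypothesis on the arrangement is needed.

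\begin{thm}\label{thm:planes}
Any $n$ distinct planes in $\PP^3$, with $n$ even, satisfy $|b-w|\leq\frac14\binom n3$. The maximum of $b-w$ over all arrangements of $n$ planes in $\RR^3$ is $n^3/24+O(n^2)$.
\end{thm}

For $d\geq4$ we do not know whether the bound of Theorem \ref{thm:proj} holds for arrangements in which some $d$ hyperplanes contain a common line.

The paper is organized as follows. Section \ref{sec:prelim} collects the facts we need on cells and polytopes. Theorems \ref{thm:main} and \ref{thm:proj} are proved in Section \ref{sec:proofs}: we establish the upper bounds in Subsections \ref{sub:simple} and \ref{sub:paving}, give the construction in Subsection \ref{sub:torsion}, and return to $\RR^d$ in Subsection \ref{sub:affine}. In Section \ref{sec:further} we show that the same arrangements have asymptotically the largest number of simplicial cells, and we sharpen Theorem \ref{thm:proj} for odd $d\geq 5$. Section \ref{sec:planes} treats arbitrary arrangements of planes.

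\section{Preliminaries on cells and polytopes}\label{sec:prelim}

\subsection{Topes and their colors}

Throughout the paper we set $r=d+1$. Let $\cA=(\ell_1,\dots,\ell_n)$ be a list of non-zero linear forms on a real vector space $V$ of dimension $r$. A sign vector $T\in\{\pm1\}^n$ is a \emph{tope} of $\cA$ if the open cone $\{x: T_i\ell_i(x)>0\text{ for all }i\}$ is non-empty.

\begin{defn}
The \emph{color} of $T$ is $\chi(T)=T_1\cdots T_n$, and we put
\[
\delta(\cA)=\frac12\sum_{T\text{ tope}}\chi(T).
\]
\end{defn}

Topes come in pairs $\pm T$, which correspond to the cells of the arrangement in $\PP(V)=\PP^d$. Hence $\delta(\cA)=0$ for odd $n$, and $\delta(\cA)=b-w$ for even $n$. The topes do not change if we divide $V$ by the common kernel of the forms, and we do so tacitly. We will use two cases in which $\delta$ vanishes:
\begin{enumerate}[a)]
\item the forms are linearly independent, so that every sign vector is a tope;
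\item the forms are pairwise non-proportional and span a space of dimension two, so that the topes form a cycle with alternating colors.
\end{enumerate}

We say that $\cA$ is \emph{essential} if its forms span $V^*$. An essential list is \emph{simple} if any $r$ of its forms are independent, and \emph{paving} if any $r-1$ of them are independent.

An essential list decomposes the unit sphere of $V$ into faces, each of which is the radial projection of a convex polytope. The closed faces of dimension $d$ correspond to the topes, and we denote them by the same letters. For a face $X$ of dimension less than $d$, let $\cA_X$ be the list of forms that vanish on $X$. The topes containing $X$ are obtained by completing the signs of the other forms on $X$ with an arbitrary tope of $\cA_X$. Therefore
\begin{equation}\label{eq:local}
\sum_{T\supset X}\chi(T)=\pm2\delta(\cA_X).
\end{equation}
We write $\cA_v$ for the list attached to a vertex $v\in\PP^d$, and $m_v$ for its length. If $\cA$ is paving, then $\cA_v$ is a simple arrangement in $\PP^{d-1}$.

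The last assertion of the next lemma is due to Lawrence, see \cite{KL}.

\begin{lem}\label{lem:odd}
Let $d$ be odd. Suppose that $\cA$ is paving, or that $\cA$ is an essential arrangement of distinct planes in $\PP^3$. Then
\[
|\delta(\cA)|\leq\sum_v|\delta(\cA_v)|,
\]
where $v$ runs over the vertices of $\cA$ in $\PP^d$. In particular $\delta(\cA)=0$ if $\cA$ is simple.
\end{lem}

\begin{proof}
Euler's relation gives $\sum_{X\subset T}(-1)^{\dim X}=1$ for each tope $T$, where $X$ runs over the non-empty faces of $T$, including $T$. Multiplying by $\chi(T)$ and summing, we obtain
\[
2\delta(\cA)=\sum_X(-1)^{\dim X}\sum_{T\supset X}\chi(T).
\]
The faces of dimension $d$ contribute $-2\delta(\cA)$. The faces with $0<\dim X<d$ contribute nothing, by \eqref{eq:local} and a) or b). Each vertex $v$ has two lifts to the sphere, and each lift contributes $\pm2\delta(\cA_v)$. The inequality follows. If $\cA$ is simple, then every $\delta(\cA_v)$ is zero by a).
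\end{proof}

\subsection{Simple polytopes}

Let $P$ be a simple polytope of dimension $d$ with $f_k$ faces of dimension $k$, where $f_d=1$. Its $h$-polynomial is
\[
h(P,t)=\sum_{k=0}^df_k(t-1)^k=\sum_{i=0}^dh_it^i .
\]
Stanley \cite{St} proved that $h_0\leq h_1\leq\dots\leq h_{\lfloor d/2\rfloor}$. This is the inequality part of the generalized lower bound theorem. We write $[t^m]$ for the coefficient of $t^m$. For $d=2m\geq2$, the last of Stanley's inequalities reads
\begin{equation}\label{eq:g}
g(P):=[t^m]\,(1-t)h(P,t)\geq0 .
\end{equation}

\section{Black and white cells}\label{sec:proofs}

\subsection{Simple arrangements in even dimension}\label{sub:simple}

The aim of this subsection is to prove the following bound.

\begin{prop}\label{prop:simple}
Let $d=2m\geq0$, let $n>r$ be even, and let $\cA$ be simple. Then
\begin{equation}\label{eq:bound}
|\delta(\cA)|\leq\frac{1}{\max(r,n-r)+1}\binom nr .
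\end{equation}
\end{prop}

\begin{proof}
For $d=0$ both sides equal $1$, so we assume $d\geq2$. We first treat the case $n\geq2r$.

The topes of $\cA$ are simple polytopes. A face of dimension $k<d$ lies in $2^{d-k}$ topes, half of each color. Thus
\[
\sum_T\chi(T)h(T,t)=2\delta(\cA)(t-1)^d,
\]
and so
\begin{equation}\label{eq:signed}
\sum_T\chi(T)g(T)=2(-1)^m\binom rm\delta(\cA).
\end{equation}

Let us compute the same sum without the colors. There are $\binom n{d-k}$ flats of dimension $k$ in $\PP^d$, and each carries a simple arrangement of $n-d+k$ hyperplanes. By the classical count of cells, the latter has
\[
\sum_{i=0}^k\binom{n-d+k-1}{i}=\sum_{j\geq0}\binom{n-d+k}{k-2j}
\]
cells. Since $\binom n{d-k}\binom{n-d+k}{k-2j}=\binom n{d-2j}\binom{d-2j}{d-k}$, we get
\begin{align*}
\frac12\sum_Th(T,t)&=\sum_{j=0}^m\binom n{d-2j}\sum_{k=2j}^d\binom{d-2j}{d-k}2^{d-k}(t-1)^k\\
&=\sum_{j=0}^m\binom n{d-2j}(1-t)^{2j}(1+t)^{d-2j}.
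\end{align*}
The polynomial $\big((1+t)+s(1-t)\big)^r$ is symmetric in $s$ and $t$. Comparing its coefficients of $s^{2j+1}t^m$ and $s^mt^{2j+1}$ yields
\[
\binom r{2j+1}[t^m]\,(1-t)^{2j+1}(1+t)^{d-2j}=\binom rm[t^{2j+1}]\,(1-t^2)^m(1+t)=(-1)^j\binom rm\binom mj .
\]
Consequently
\begin{equation}\label{eq:unsigned}
\sum_Tg(T)=2\binom rm\sum_{j=0}^m(-1)^ju_j,\qquad\text{where }u_j=\binom n{d-2j}\binom mj\Big/\binom r{2j+1}.
\end{equation}

By \eqref{eq:g}, the absolute value of \eqref{eq:signed} is at most \eqref{eq:unsigned}. This means that $|\delta(\cA)|\leq\sum_j(-1)^ju_j$. For $j<m$ one has
\[
\frac{u_{j+1}}{u_j}=\frac{d-2j}{n-d+2j+1}\cdot\frac{2j+3}{n-d+2j+2},
\]
and both factors are less than $1$ because $n\geq2d+2$. The alternating sum is therefore at most
\[
u_0=\frac1r\binom n{r-1}=\frac1{n-r+1}\binom nr,
\]
which is \eqref{eq:bound} in this case.

Suppose now that $n<2r$. We use Gale duality. Embed $V$ in $\RR^n$ by $(\ell_1,\dots,\ell_n)$, and let $\cA^*$ be the list of coordinate functions on $V^\perp$. It is simple, and $\dim V^\perp=n-r$ is odd.

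By Gordan's alternative, a sign vector $T$ fails to be a tope of $\cA$ if and only if $V^\perp$ contains a non-zero vector $y$ with $T_iy_i\geq0$ for all $i$. The coordinates that vanish at such a vector are fewer than $n-r$, hence independent on $V^\perp$. We can thus perturb $y$ in $V^\perp$ so that all the inequalities become strict. It follows that each sign vector is a tope of exactly one of $\cA$ and $\cA^*$.

The sum of $\chi$ over all sign vectors is zero, so $\delta(\cA^*)=-\delta(\cA)$. As $n\geq2(n-r)$, the cases already treated apply to $\cA^*$, and they give $|\delta(\cA^*)|\leq\frac1{r+1}\binom nr$.
\end{proof}

\subsection{Arrangements with multiple points}\label{sub:paving}

In even dimension, multiple points do not increase the imbalance.

\begin{prop}\label{prop:paving}
If $d\geq2$ and $n>r$ are even, then \eqref{eq:bound} holds for every paving arrangement.
\end{prop}

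\begin{proof}
We argue by induction on the number of dependent $r$-subsets of $\cA$. If there is none, we apply Proposition \ref{prop:simple}. Otherwise, we may assume that $\ell_n$ belongs to one. It is then a linear combination of the other members of this subset, so $\cA'=(\ell_1,\dots,\ell_{n-1})$ is essential.

Choose a form $\mu$ that vanishes at no vertex of $\cA'$. For small $\varepsilon>0$, let $\cA_\pm$ be obtained from $\cA$ by replacing $\ell_n$ with $\lambda_\pm=\ell_n\pm\varepsilon\mu$. Both arrangements are paving and have fewer dependent $r$-subsets than $\cA$. It is therefore enough to prove that
\begin{equation}\label{eq:average}
\delta(\cA_+)+\delta(\cA_-)=2\delta(\cA).
\end{equation}

For a tope $T$ of $\cA'$ and a non-zero form $\lambda$, let $s(T,\lambda)$ be the sign of $\lambda$ on the interior of $T$ if that sign is constant, and $0$ otherwise. Then $2\delta(\cA)=\sum_T\chi(T)s(T,\ell_n)$, and similarly for $\cA_\pm$.

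If $\ell_n$ changes sign on $T$, or has no zero on the closed cell $T$, then $s(T,\lambda_\pm)=s(T,\ell_n)$. In the remaining case, the hyperplane $\ell_n=0$ supports $T$ along a face. This face contains no edge, for otherwise $d$ forms of $\cA$ would vanish on a line. It is thus a single vertex, and exactly one of $\lambda_\pm$ changes sign on $T$. So in this case $s(T,\lambda_+)+s(T,\lambda_-)=s(T,\ell_n)$. Summing up, we obtain
\[
4\delta(\cA)-2\delta(\cA_+)-2\delta(\cA_-)=\sum_X\sum_{T\supset X}\chi(T)s(T,\ell_n),
\]
where $X$ runs over the vertices of $\cA'$ on the sphere at which $\ell_n$ vanishes.

The inner sum is the sum of the colors of the topes of $\cA$ containing $X$. By \eqref{eq:local} it equals $\pm2\delta(\cA_X)$. Since $\cA_X$ is simple in the odd-dimensional space $\PP^{d-1}$, Lemma \ref{lem:odd} shows that this is zero. This proves \eqref{eq:average}.
\end{proof}

In odd dimension, the whole imbalance is carried by the multiple points.

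\begin{prop}\label{prop:oddbound}
Let $d\geq3$ be odd and let $\cA$ be paving. If $\tau$ denotes the number of vertices $v\in\PP^d$ with $m_v=d$, then
\[
|\delta(\cA)|\leq\frac1{d+1}\left(\binom nd-\tau\right).
\]
\end{prop}

\begin{proof}
If $m_v$ is odd, and in particular if $m_v=d$, then $\delta(\cA_v)=0$. If $m_v$ is even, Proposition \ref{prop:simple} in dimension $d-1$ gives $|\delta(\cA_v)|\leq\frac1{d+1}\binom{m_v}d$. Any $d$ hyperplanes of $\cA$ meet at a unique vertex, so that $\sum_v\binom{m_v}d=\binom nd$. We conclude by Lemma \ref{lem:odd}.
\end{proof}

\subsection{Arrangements from torsion points}\label{sub:torsion}

In this subsection $n>r\geq3$, and no parity is assumed unless stated.

Let $U_k$ be the space of real binary forms of degree $k$ in $\cos t$ and $\sin t$. It has dimension $k+1$, and $U_{k-2}\subset U_k$. A non-zero element of $U_k$ has at most $k$ zeros modulo $\pi$. If it has $k$ distinct zeros $x_1,\dots,x_k$, it is a multiple of $\prod_j\sin(t-x_j)$.

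For $f\in U_r$, let $c(f)$ be the coefficient of $e^{irt}$ in its Fourier expansion. The map $c$ sends $U_r$ onto $\mathbb C$, with kernel $U_{r-2}$. For a real number $\alpha$, we define
\[
V_\alpha=\{f\in U_r:\ c(f)\in\RR\cdot(2i)^{-r}e^{-i\pi\alpha/n}\}.
\]
This space has dimension $r$ and contains $U_{r-2}$. Expanding the product of sines, we see that
\begin{equation}\label{eq:group}
\prod_{j=1}^r\sin(t-x_j)\in V_\alpha\iff x_1+\dots+x_r\equiv\frac{\pi\alpha}n\pmod\pi .
\end{equation}

\begin{defn}
Let $t_j=j\pi/n$. The arrangement $\cE_\alpha$ consists of the linear forms $f\mapsto f(t_j)$ on $V_\alpha$, for $j=1,\dots,n$.
\end{defn}

\begin{rem}
The evaluations at $t\in\RR/\pi\ZZ$ trace out the smooth real points of an acnodal curve of degree $d+1$ in $\PP(V_\alpha^*)$, and \eqref{eq:group} expresses its group law, see \cite[Section 3]{LS}. The $t_j$ form a coset of the $n$-torsion subgroup. The proofs below use only \eqref{eq:group}.
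\end{rem}

Since $n>r$, the arrangement $\cE_\alpha$ is essential. Any $r-1$ of its forms are already independent on $U_{r-2}$, so it is paving. By \eqref{eq:group}, it is simple when $\alpha\notin\ZZ$.

Let us describe its topes. For a sign vector $T$, put $T_{n+1}=(-1)^rT_1$ and
\[
G(T)=\{j\in\{1,\dots,n\}:T_j\neq T_{j+1}\},\qquad S(T)=\sum_{j\in G(T)}j .
\]
The map $G$ is a bijection from the pairs $\pm T$ onto the subsets of $\{1,\dots,n\}$ whose size has the parity of $r$.

\begin{lem}\label{lem:topes}
A sign vector $T$ is a tope of $\cE_\alpha$ if and only if
\begin{enumerate}[i)]
\item $|G(T)|\leq r-2$, or
\item $|G(T)|=r$ and $S(T)$ is congruent modulo $n$ to an integer $s$ with $\alpha-r<s<\alpha$.
\end{enumerate}
If $n$ is even, then $\chi(T)=(-1)^{S(T)}$.
\end{lem}

\begin{proof}
Write $G=G(T)$. An element $f\in U_r$ with sign vector $T$ has a zero in $(t_j,t_{j+1})$ for each $j\in G$, so $|G|\leq r$. Conversely, for any choice of $x_j\in(t_j,t_{j+1})$, the function $\prod_{j\in G}\sin(t-x_j)$ has sign vector $\pm T$.

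If $|G|\leq r-2$, this product lies in $U_{r-2}\subset V_\alpha$. If $|G|=r$, every $f\in U_r$ with sign vector $T$ is a multiple of such a product. The sum $\frac n\pi\sum_{j\in G}x_j$ takes exactly the values in the open interval $(S(T),S(T)+r)$. By \eqref{eq:group}, $T$ is a tope if and only if this interval meets $\alpha+n\ZZ$, which is condition ii).

Finally, for even $n$ one has $\chi(T)=\prod_{j\text{ odd}}T_jT_{j+1}$. The number of negative factors is the number of odd elements of $G$, which has the parity of $S(T)$.
\end{proof}

For $s\in\ZZ$, let $N_s$ be the number of $r$-subsets of $\ZZ/n\ZZ$ with sum $s$. Translating the subsets by $1$ shows that $N_{s+r}=N_s$. The average of $N_s$ over the residues modulo $n$ is
\begin{equation}\label{eq:mean}
\frac1n\binom nr=\frac1{d+1}\binom{n-1}d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
For even $d$, the upper bound follows from Proposition \ref{prop:paving}, because $\frac1{n-r+1}\binom nr=\frac1{d+1}\binom nd$. For odd $d$, it follows from Proposition \ref{prop:oddbound}.

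We turn to the lower bound. As $r<n$, the integers $s$ in Lemma \ref{lem:topes} ii) are distinct modulo $n$. Hence
\[
\delta(\cE_\alpha)=\delta_0+\sum_{\alpha-r<s<\alpha}(-1)^sN_s,
\]
where $\delta_0$ is the contribution of the topes of type i) and does not depend on $\alpha$. For an integer $a$, it follows that
\[
\delta(\cE_{a+1/2})-\delta(\cE_a)=(-1)^aN_a,\qquad \delta(\cE_{a-1/2})-\delta(\cE_a)=(-1)^{a-r}N_a .
\]
Choose $a$ such that $N_a$ is at least the average \eqref{eq:mean}.

If $d$ is even, then $r$ is odd, and the two values $\delta(\cE_{a\pm1/2})$ differ by $2N_a$. One of these two simple arrangements thus satisfies $|\delta|\geq N_a$.

If $d$ is odd, then $\delta(\cE_{a+1/2})=0$ by Lemma \ref{lem:odd}. The paving arrangement $\cE_a$ thus satisfies $|\delta|=N_a$.
\end{proof}

\subsection{Arrangements in Euclidean space}\label{sub:affine}

Consider $n$ distinct hyperplanes in $\RR^d$, with $b$ black and $w$ white regions. Homogenizing their equations with a new coordinate $x_0$, we obtain a list $\cA$ of linear forms on $\RR^r$. Let $\hat\cA$ be the list $\cA$ with $x_0$ added, and let $\cA^\infty$ be the restriction of $\cA$ to $x_0=0$.

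\begin{lem}\label{lem:affine}
One has $b-w=\delta(\hat\cA)$ if $n$ is odd, and $b-w=\delta(\cA)+\delta(\cA^\infty)$ if $n$ is even.
\end{lem}

\begin{proof}
The regions correspond to the topes of $\hat\cA$ on which $x_0>0$. This gives the first formula.

For even $n$, the product $T_1\cdots T_n$ is invariant under $T\mapsto-T$. So $2(b-w)$ is the sum of this product over all the topes of $\hat\cA$. A tope of $\cA$ gives two topes of $\hat\cA$ if it is also a tope of $\cA^\infty$, and one otherwise. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The affine arrangement is simple if and only if $\hat\cA$ is simple, and then $\cA$ and $\cA^\infty$ are simple as well. Changing the sign of one equation exchanges $b$ and $w$, so $D_d(n)$ is also the maximum of $|b-w|$. By Lemmas \ref{lem:odd} and \ref{lem:affine}, the value of $b-w$ is given by the following table:
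\[
\begin{array}{c|cc}
 & n\text{ odd} & n\text{ even}\\ \hline
d\text{ even} & \delta(\hat\cA) & \delta(\cA)\\
d\text{ odd} & 0 & \delta(\cA^\infty)
\end{array}
\]
Every simple projective arrangement of the appropriate size and dimension occurs in each of the three roles. Indeed, one can send one of its hyperplanes to infinity, choose a generic hyperplane at infinity, or add generic constant terms, respectively.

For even $d$, the number $D_d(n)$ is thus the maximum of $|\delta|$ over the simple arrangements of $N$ hyperplanes in $\PP^d$, and Theorem \ref{thm:proj} gives the bounds in i). Since $b+w=\sum_{i\leq d}\binom ni\sim n^d/d!$, the maximum of $(b-w)/(b+w)$ tends to $1/(d+1)$. The maximum of $b/w$ therefore tends to $(d+2)/d$.

For odd $d$, assertion ii) follows from the second row of the table and from i).
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Simplicial cells}

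The Kobon triangle problem asks for the largest number of triangles in a line arrangement. Simplicial cells in higher dimensions were studied by Roudneff and Sturmfels \cite{RS}, and more recently by Furukawa \cite{Fu}. The upper bound below is the standard count of edges, which we include for completeness. The arrangements $\cE_\alpha$ show that it is asymptotically sharp in every dimension; for $d=2$ this is the theorem of \cite{FP}.

\begin{thm}\label{thm:simplices}
Let $d\geq2$ and $n\geq d+2$. The largest number of simplicial cells in a simple arrangement of $n$ hyperplanes in $\PP^d$ lies between $\frac2{d+1}\binom{n-1}d$ and $\frac2{d+1}\binom nd$.
\end{thm}

\begin{proof}
A simple arrangement has $d\binom nd$ edges. The facets of a simplicial cell containing a given edge lie on the $d-1$ hyperplanes through that edge and on the two further hyperplanes through its endpoints. These $d+1$ hyperplanes divide $\PP^d$ into $2^d$ simplices, and any other hyperplane of the arrangement cuts all of them but one. So each edge lies in at most one simplicial cell. Since a simplex has $\binom{d+1}2$ edges, the upper bound follows.

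For the lower bound, consider $\cE_{a+1/2}$ with $a\in\ZZ$. The residues allowed in Lemma \ref{lem:topes} ii) are $a-r+1,\dots,a$. The $j$-th hyperplane carries a facet of a tope $T$ if and only if changing the sign $T_j$ gives a tope. This change replaces $G=G(T)$ by its symmetric difference with $\{j-1,j\}$, indices being taken modulo $n$.

Suppose that $|G|=r$ and $S(T)\equiv a \pmod n$. If $j\in G$, then either $|G|$ drops to $r-2$ or the sum becomes $a-1$, and we get a tope. If $j\notin G$, then either $|G|$ rises to $r+2$ or the sum becomes $a+1$, and we do not. Hence $T$ has exactly $r$ facets, so it is a simplex.

In the same way, if $|G|=r$ and $S(T)\equiv a-r+1$, the facets correspond to the $r$ indices $j$ with $j-1\in G$. The residues $a$ and $a-r+1$ are distinct, so there are at least $N_a+N_{a-r+1}$ simplicial cells. We conclude by averaging over $a$ and using \eqref{eq:mean}.
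\end{proof}

A generic hyperplane at infinity meets $O(n^{d-1})$ cells. Therefore the largest number of bounded simplicial regions of a simple arrangement in $\RR^d$ is $2n^d/(d+1)!+O(n^{d-1})$.

\subsection{Lower order terms in odd dimension}

For odd $d\geq5$, the lower bound of Theorem \ref{thm:proj} is correct up to an error of smaller order than its square root.

\begin{thm}
Let $d\geq5$ be odd and let $n$ be even. The maximum of $|b-w|$ over the paving arrangements of $n$ hyperplanes in $\PP^d$ is
\[
\frac1{d+1}\binom{n-1}d+O\big(n^{(d-1)/2}\big).
\]
\end{thm}

\begin{proof}
We use \cite[Theorem 1.2]{LS}. For $d\geq4$ and $n$ large, it concerns sets of $n$ points of $\PP^d$, not all on a hyperplane, such that any $d$ of them span a hyperplane. It states that such a set determines at least $\binom{n-1}{d-1}-O(n^{\lfloor(d-1)/2\rfloor})$ hyperplanes containing exactly $d$ of its points.

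By projective duality, this is a lower bound for the number $\tau$ in Proposition \ref{prop:oddbound}. The upper bound follows, since $\binom nd-\binom{n-1}{d-1}=\binom{n-1}d$. The lower bound is given by Theorem \ref{thm:proj}.
\end{proof}

\section{Arbitrary arrangements of planes}\label{sec:planes}

To prove Theorem \ref{thm:planes}, we need a version of Proposition \ref{prop:simple} for line arrangements with multiple points. It rests on the classical count behind the planar inequality of \cite{SW}.

\begin{lem}\label{lem:lines}
Let $\mathcal L$ be an arrangement of $m$ distinct lines in $\PP^2$, and let $B$ be the number of its non-concurrent triples. Then $|\delta(\mathcal L)|\leq B/4$.
\end{lem}

\begin{proof}
If $m$ is odd or all the lines are concurrent, then $\delta(\mathcal L)=0$. Otherwise $m\geq4$, there are $\sum_pm_p$ edges, and there are $1+\sum_p(m_p-1)$ cells, where $p$ runs over the vertices. Each cell has at least three edges, and each edge borders one cell of each color. Hence $3\max(b,w)\leq\sum_pm_p$. If $\tau$ is the number of double points, it follows that
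\[
|\delta(\mathcal L)|\leq\frac23\sum_pm_p-1-\sum_p(m_p-1)=\sum_p\Big(1-\frac{m_p}3\Big)-1\leq\frac\tau3-1 .
\]

A double point together with a line not passing through it gives a non-concurrent triple. Each triple arises at most three times in this way, so $B\geq\tau(m-2)/3$. For $m\geq6$ we get $\tau/3\leq B/4$. For $m=4$ we have $\tau\leq6$, and so $\tau/3-1\leq\tau/6\leq B/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Let $\cA$ consist of $n$ distinct planes in $\PP^3$. If they have a common point, the first assertion follows directly from Lemma \ref{lem:lines}. Otherwise, we apply Lemma \ref{lem:odd}, and then Lemma \ref{lem:lines} to each $\cA_v$. Three independent planes meet at only one vertex, so we obtain $|\delta(\cA)|\leq\frac14\binom n3$.

Consider now $n$ planes in $\RR^3$. The list $\cA^\infty$ has $O(n^2)$ topes. By Lemma \ref{lem:affine}, $b-w$ is equal to $\delta(\hat\cA)$ for odd $n$, and to $\delta(\cA)+O(n^2)$ for even $n$. In both cases $b-w\leq n^3/24+O(n^2)$.

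Conversely, take the arrangement of $2\lceil n/2\rceil$ planes in $\PP^3$ provided by Theorem \ref{thm:proj}. Send one of its planes to infinity if $n$ is odd, and a generic plane if $n$ is even. After exchanging the colors if necessary, the resulting $n$ planes of $\RR^3$ satisfy $b-w\geq n^3/24-O(n^2)$.
\end{proof}

\end{document}
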